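\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{defini}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The Optimal Selection Bound for Empty Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangle spanned by a planar point set is empty if its interior avoids the set. For $0\le\alpha\le1$, Fabila-Monroy, Hidalgo-Toscano, Perz and Vogtenhuber constructed sets of $n$ points with $\Theta(n^{3-\alpha})$ empty triangles, only $O(n^{3-2\alpha})$ of which have a common interior point. We lower this bound to $O(n^{3-3\alpha}+n^{2-\alpha})$, with constants independent of $\alpha$. This is a polynomial improvement for every $0<\alpha<1$. Over the whole range it matches, up to a constant factor, the lower bound known for arbitrary families of triangles.
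\end{abstract}

\section{Introduction}

Throughout, $S$ is a set of $n$ points in the plane in general position, that is, with no three on a line. Any three of its points span a \emph{triangle of $S$}, and the interior points of a triangle are said to \emph{stab} it. By the First Selection Lemma of Boros and F\"uredi~\cite{BF84} and B\'ar\'any~\cite{B82}, some point stabs a positive proportion of all triangles of $S$. The Second Selection Lemma~\cite{BFL90,ABFK92} extends this to dense subfamilies.

Now consider any family of $t$ triangles of $S$. Some point stabs at least $t/(2n)$ of them~\cite{KM88,E93}: after a generic rotation, the points just above and just below the points of $S$ together stab every triangle. Aronov et al.~\cite{A91} proved the bound $\Omega(t^3/(n^6\log^5n))$. Work of Eppstein~\cite{E93}, corrected by Nivasch and Sharir~\cite{NS09}, reduced $\log^5n$ to $\log^2n$. In the other direction, Eppstein gave families with $t\ge n^2$ in which every point stabs $O(t^2/n^3)$ triangles. Bukh, Matou\v{s}ek and Nivasch~\cite{BMN11} saved a factor $\log(n^3/t)$ for $t\ge n^{5/2}\log n$. Recently Cao, Qi and Wang closed the gap. They proved that some point always stabs $\Omega(t^3/n^6)$ members of the family~\cite[Theorem~1.1]{CQW26}, and that the order $1+t/n+t^3/n^6$ is attained~\cite[Theorem~1.2]{CQW26}.

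A triangle of $S$ is \emph{empty} if no point of $S$ stabs it. We write $\tau(S)$ for the number of empty triangles, which is always $\Omega(n^2)$, and $\sigma(S)$ for the largest number of them stabbed by one point. The lower bounds above give
\begin{equation}\label{eq:lower}
\sigma(S)=\Omega\left(\frac{\tau(S)}{n}+\frac{\tau(S)^3}{n^6}\right).
\end{equation}
The constructions do not carry over, because they select some triangles and discard the rest. Here the point set determines the family. An unwanted triangle can only be destroyed by a further point, which spans empty triangles of its own. Fabila-Monroy, Hidalgo-Toscano, Perz and Vogtenhuber~\cite{FHPV} found, for $0\le\alpha\le1$, sets with $\tau(S)=\Theta(n^{3-\alpha})$ and $\sigma(S)=O(n^{3-2\alpha})$. To our knowledge this has not been improved; compare~\cite[Section~12.3]{CQW26}. It matches~\eqref{eq:lower} only for $\alpha\in\{0,1\}$. We show that~\eqref{eq:lower} is tight everywhere.

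\begin{theorem}\label{thm:main}
For every integer $n\ge3$ and every $t$ with $n^2\le t\le n^3$, there is a set $S$ of $n$ points in general position with
\[
\tau(S)=\Theta(t)\qquad\text{and}\qquad
\sigma(S)=O\left(\frac tn+\frac{t^3}{n^6}\right).
\]
The implied constants are absolute.
\end{theorem}

For $t=n^{3-\alpha}$, the optimal order of $\sigma(S)$ is therefore $n^{3-3\alpha}$ if $\alpha\le1/2$, and $n^{2-\alpha}$ if $\alpha\ge1/2$. At $\alpha=1/2$ the bound drops from $n^2$ to $n^{3/2}$. The theorem of Cao, Qi and Wang is needed for optimality, but not for the proof of Theorem~\ref{thm:main}.

Our main construction is the image of a piece of a lattice under an exponential map. As in the stretched grid of~\cite{BMN11}, convexity then becomes combinatorial; here it becomes the tropical convexity of Develin and Sturmfels~\cite{DS04}. The triangles that make $\tau(S)$ large have three logarithmic parameters whose sum is close to zero. This is also the mechanism of~\cite{CQW26}, where such triples are selected among points on the three sides of a triangle. We instead fill a two-dimensional region with points, so that emptiness itself does the selecting. This works for $t=\Omega(n^2\log n)$, and so for every fixed $\alpha<1$. For smaller $t$ we stack Horton sets~\cite{H83,V92} with random $x$-coordinates. Random points on parallel segments were used to count empty triangles by B\'ar\'any and F\"uredi~\cite{BF87}.

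\paragraph{Outline.}
Section~\ref{sec:exp} describes the triangles of exponential sets. Section~\ref{sec:lattice} applies this description to a lattice and settles the case $t=\Omega(n^2\log n)$ (Theorem~\ref{thm:lattice}). Section~\ref{sec:stack} treats the remaining values of $t$ and ends with the proof of Theorem~\ref{thm:main}. All logarithms are natural.

\section{Exponential sets}\label{sec:exp}

Let $\Pi=\{p\in\R^3:p_1+p_2+p_3=0\}$. Indices are taken modulo $3$, and distances in $\Pi$ refer to the maximum norm. A finite set $P\subset\Pi$ is \emph{generic} if any two of its points differ in all three coordinates. Put $u(p)=(p_1+p_2,p_2,0)$, so that $u_i(p)-u_{i+1}(p)=p_i$. For $K>1$, let $E(p)$ be the multiple of
\[
\bigl(K^{u_1(p)},K^{u_2(p)},K^{u_3(p)}\bigr)
\]
with coordinate sum $1$. Then $E$ maps $\Pi$ bijectively onto an open triangle, whose plane we identify with $\R^2$.

We say that $p$ is in \emph{sector $i$} of $q$ if $p_i>q_i$ and $p_{i-1}<q_{i-1}$. Equivalently, the $i$th entry of $u(p)-u(q)$ is larger than the other two. If $p$ and $q$ differ in all coordinates, then $p$ is in exactly one sector of $q$.

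\begin{defini}
The \textbf{core} of an ordered triple $(a,b,c)$ is the set of $q\in\Pi$ that have $a,b,c$ in sectors $1,2,3$, respectively. That is, it is given by
\[
b_1<q_1<a_1,\qquad c_2<q_2<b_2,\qquad a_3<q_3<c_3.
\]
\end{defini}

With $(a,b,c)$ we associate the five numbers
\begin{gather*}
w_1=a_1-b_1,\qquad w_2=b_2-c_2,\qquad w_3=c_3-a_3,\\
U=a_1+b_2+c_3,\qquad V=-(b_1+c_2+a_3).
\end{gather*}
They satisfy $U+V=w_1+w_2+w_3$. The ordering is \emph{proper} if all five are nonnegative. In the coordinates $\xi=(a_1-q_1,\,b_2-q_2,\,c_3-q_3)$, the core is
\begin{equation}\label{eq:core}
0<\xi_i<w_i\quad(i=1,2,3),\qquad \xi_1+\xi_2+\xi_3=U.
\end{equation}
Replacing each $\xi_i$ by $w_i-\xi_i$ gives the same description with $V$ in place of $U$.

\begin{lemma}\label{lem:proper}
Any three points have a proper ordering. An ordering with a nonempty core is the only proper ordering of its points.
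\end{lemma}
\begin{proof}
Give $(a,b,c)$ the \emph{weight} $u_1(a)+u_2(b)+u_3(c)$. The three transpositions decrease the weight by $w_1,w_2,w_3$, and the two cyclic shifts decrease it by $U,V$. So the proper orderings are those of maximum weight. If the core is nonempty, then all five numbers are positive by~\eqref{eq:core}, and the maximum is unique.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $P$ be generic, and let $2\delta$ be the least difference between corresponding coordinates of two of its points. For all large $K$, the set $E(P)$ is in general position and has the following property. Let $a,b,c\in P$ be distinct, and let $q\in\Pi$ differ from each of them by at least $\delta$ in every coordinate. If $q$ lies in the core of some ordering of $a,b,c$, then $E(q)$ stabs the triangle $E(a)E(b)E(c)$. Otherwise $E(q)$ lies outside the closed triangle.
\end{lemma}
\begin{proof}
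Up to a positive factor, $\det(E(a),E(b),E(c))$ is a signed sum of six powers of $K$, whose exponents are the weights of the orderings. Two orderings of opposite sign differ by a transposition, so their weights differ because $P$ is generic. Hence the leading terms do not cancel, and the determinant is nonzero for large $K$.

Assume also that $K^\delta\ge5$. For each $p\in\{a,b,c\}$, scale the vector $(E(p)_i/E(q)_i)_{i=1}^3$ to have largest entry $1$. Let $Q$ be the matrix with these three columns. If $p$ is in sector $i$ of $q$, then its column has a $1$ in position $i$, and the other entries lie in $(0,1/5]$. The point $E(q)$ is in the closed (open) triangle if and only if $Q\lambda=\mathbf 1$ has a nonnegative (positive) solution.

If all three sectors occur, then after reordering $Q=I+Q'$ with $\|Q'\|_\infty\le2/5$. The geometric series gives $\|Q^{-1}\mathbf 1-\mathbf 1\|_\infty\le2/3$, so the solution is positive. If sector $i$ does not occur, then the functional $z\mapsto z_{i-1}+z_{i+1}-2z_i$ is positive on every column and zero on $\mathbf 1$. In this case there is no nonnegative solution.
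\end{proof}

For such $K$ we call $E(P)$ an \emph{exponential set}. By the two lemmas, a properly ordered triple of $P$ gives an empty triangle of $E(P)$ if and only if its core contains no point of $P$.

A \emph{box} is a set $\{p\in\Pi:p_i\in I,\ p_j\in J\}$, where $i\ne j$ and $I,J$ are bounded intervals. Its \emph{area} is $|I||J|$.

\begin{lemma}\label{lem:box}
Consider a proper ordering of three points of a generic set, with $\mu=\min(U,V)>0$. If $w_i,w_j$ are the two smallest of $w_1,w_2,w_3$, then the core contains a box of area at least $\min(w_i,\mu)\min(w_j,\mu)/16$.
\end{lemma}
\begin{proof}
By the symmetries of~\eqref{eq:core}, we may assume $w_1\le w_2\le w_3$ and $U\le V$. We give intervals for $\xi_1,\xi_2$ on which $0<U-\xi_1-\xi_2<w_3$. If $U\le w_3$, take $0<\xi_i<\min(w_i,U)/2$. If $U>w_3$, take $w_i/4<\xi_i<w_i/2$. In the latter case
\[
U-w_3\le\frac{w_1+w_2-w_3}{2}\le\frac{w_1+w_2}{4}<\xi_1+\xi_2<w_3<U.\qedhere
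\]
\end{proof}

\section{Exponential lattice sets}\label{sec:lattice}

We need a set that is evenly distributed in all boxes, however thin. As is classical in discrepancy theory, a quadratic irrational provides one. Let
\[
\Lambda=\bigl\{(x+y\sqrt2,\ x-2y\sqrt2,\ -2x+y\sqrt2):x,y\in\Z\bigr\}\subset\Pi .
\]

\begin{lemma}\label{lem:lattice}
Every box of area $A>0$ contains $A/(3\sqrt2)+O(\sqrt A+1)$ points of $\Lambda$.
\end{lemma}
\begin{proof}
Let $0\ne v\in\Lambda$. Each $v_i$ is a nonzero element of $\Z[\sqrt2]$. Its conjugate has absolute value $O(\|v\|)$, and the product of the two is a nonzero integer. Thus $|v_i|=\Omega(1/\|v\|)$. For $i\ne j$ we have $\max(|v_i|,|v_j|)\ge\|v\|/2$, and so $|v_iv_j|=\Omega(1)$.

In the coordinates $(p_i,p_j)$, the lattice has determinant $3\sqrt2$. Apply a map $(p_i,p_j)\mapsto(\lambda p_i,p_j/\lambda)$ that turns the box into a square. It preserves the determinant and the products $v_iv_j$. The new lattice therefore has shortest vector $\Omega(1)$, and hence a fundamental parallelogram of diameter $O(1)$. The estimate follows by comparing areas.
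\end{proof}

Let $d_0$ be a large absolute constant, and let $d_0\le d\le h$ and $n\ge dh$. Put
\[
N=dh,\qquad R=\{p\in\Pi:0<p_1<d,\ 0<p_2<h\},\qquad k=\left\lfloor\frac{n}{|\Lambda\cap R|}\right\rfloor .
\]
By Lemma~\ref{lem:lattice}, $k\ge1$ and $k=\Theta(n/N)$.

\begin{defini}
Replace each point of $\Lambda\cap R$ by $k$ or $k+1$ points of $R$ within distance $1/h$ of it, so as to obtain a generic set $P$ of exactly $n$ points. The exponential set $S=E(P)$ is called an \textbf{exponential lattice set}.
\end{defini}

Each coordinate has a range of length at most $2h$ on $R$. Enlarging or shrinking the intervals of a box by $1/h$ at both ends, we obtain the following from Lemma~\ref{lem:lattice}.

\begin{obs}\label{obs:count}
A box of area $A$ contains $O(k(A+1))$ points of $P$. If it lies in $R$ and $A\ge C_0$, for a suitable absolute constant $C_0\ge8$, then it contains $\Omega(kA)$ points of $P$, and in particular at least one.
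\end{obs}

\begin{lemma}\label{lem:many}
The set $S$ has $\Omega(k^3N^2d)$ empty triangles.
\end{lemma}
\begin{proof}
Let $4\eta$ be the least norm of a nonzero vector of $\frac12\Lambda$. Call $o$ a \emph{center} if $o\in\Lambda+\frac12(1,1,-2)$, $d/3<o_1<2d/3$ and $h/3<o_2<2h/3$. There are $\Omega(N)$ centers. Since $d_0$ is large, each has distance at least $3\eta$ from $P$ and from the other centers. Given $o$, choose $a,b,c\in P$ with
\begin{align*}
0&<a_1-o_1<\eta, & 0&<a_2-o_2<h/4,\\
0&<b_2-o_2<\eta, & 0&<o_1-b_1<d/4,\\
0&<c_3-o_3<\eta, & 0&<c_1-o_1<d/4.
\end{align*}
These three boxes lie in $R$, so there are $\Omega(k^3hd^2)=\Omega(k^3Nd)$ choices.

The core of $(a,b,c)$ contains $o$. Each of its points $q$ satisfies $q_i<o_i+\eta$ for all $i$, and hence lies within $2\eta$ of $o$. So the core contains no point of $P$ and no other center. The triangle is therefore empty, and by Lemma~\ref{lem:proper} no triangle is obtained twice.
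\end{proof}

\begin{lemma}\label{lem:few}
Let $B=N(d+\log N)$. Each point of $S$ is a vertex of $O(k^2B)$ empty triangles, and each point of the plane lies in $O(k^3B)$ closed empty triangles.
\end{lemma}
\begin{proof}
Consider the properly ordered triples $(a,b,c)$ of $P$ whose cores avoid $P$. We show that
\begin{enumerate}
\item[(i)] $O(k^2B)$ of them have a given vertex, and
\item[(ii)] $O(k^3B)$ of them have a given point $q\in\Pi$ in their core.
\end{enumerate}
This suffices. Indeed, any point of a closed triangle of $S$ has the form $E(q)$. At most three points of $P$ differ from $q$ by less than $\delta$ in some coordinate, and (i) bounds the triangles using one of them. By Lemma~\ref{lem:transfer}, (ii) bounds all other empty triangles containing $E(q)$.

Put $\nu_1=h$ and $\nu_2=\nu_3=d$. By Observation~\ref{obs:count}, only $O(k(\nu_i|I|+1))$ points of $P$ have their $i$th coordinate in a given interval $I$. Note that $\nu_i\nu_j\le N$ for $i\ne j$. Let $C=16C_0$.

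\emph{Case 1: $\min(U,V)\le C$.}
We treat $U\le C$; the argument for $V$ is the same with $b_1,c_2,a_3$ in place of $a_1,b_2,c_3$.

For (i), one of the two unknown vertices enters $U$ through its second or third coordinate. Choose the other unknown vertex first, in $O(kN)$ ways. Then $0\le U\le C$ leaves $O(kd)$ choices for the last one.

For (ii), the numbers $a_1,b_2,c_3$ lie within $C$ of $q_1,q_2,q_3$ by~\eqref{eq:core}. This leaves $O(k^3\nu_1\nu_2\nu_3)=O(k^3Nd)$ triples.

\emph{Case 2: $\min(U,V)>C$.}
The core lies in $R$, so it contains no box of area at least $C_0$. What follows is invariant under cyclic shifts of the coordinates and vertices, so we may assume that $w_1\le w_2,w_3$. Lemma~\ref{lem:box} gives
\begin{equation}\label{eq:thin}
w_1\le C,\qquad \min(w_2,w_3,U,V)\le C/w_1 .
\end{equation}
First let $w_1\le1/\nu_1$. Then each of $a,b$ leaves $O(k)$ choices for the other, and a point $q$ of the core leaves $O(k)$ choices for each. This contributes $O(k^2N)$ to (i) and $O(k^3N)$ to (ii).

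The other triples fall into $O(\log N)$ classes $w<w_1\le2w$ with $1/\nu_1\le w\le C$. Fix one class. We have
\[
w_2=b_2-c_2,\quad V=w_1+a_2-c_2,\quad w_3=c_3-a_3,\quad U=w_1+c_3-b_3 .
\]
Moreover, every $q$ in the core satisfies $0<q_2-c_2<\min(w_2,V)$ and $0<c_3-q_3<\min(w_3,U)$. By~\eqref{eq:thin}, there are thus $j\in\{2,3\}$ and a labeling $\{p,p'\}=\{a,b\}$ such that, for all $q$ in the core,
\[
|p_1-p'_1|,\ |p_1-q_1|\le2w,\qquad |p_j-c_j|,\ |q_j-c_j|=O(1/w).
\]
Fix one of the four possibilities. Each of $p,p'$ leaves $O(kw\nu_1)$ choices for the other, and each of $p,c$ leaves $O(k\nu_j/w)$ choices for the other. So any one vertex leaves $O(k^2N)$ triples. A given $q$ confines $p$ to a box of area $O(1)$, and so leaves $O(k^3N)$ triples. Summing over the classes proves (i) and (ii).
\end{proof}

\begin{theorem}\label{thm:lattice}
Let $n$ be large and $n^2(\log n)/1000\le t\le n^3$. There is an exponential lattice set $S$ of $n$ points with $\tau(S)=\Theta(t)$ such that every point of the plane lies in $O(t/n+t^3/n^6)$ closed empty triangles.
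\end{theorem}
\begin{proof}
Take $h=\max(d_0,n^3/t)$ and $d=\min(h,n/h)$. Then $h=\Theta(n^3/t)$, $d_0\le d\le h$ and $dh\le n$. Either $d=h$ and $N=d^2$, or $d=t/n^2$ and $N=n$. In both cases $\log N=O(d)$. Lemmas~\ref{lem:many} and~\ref{lem:few} give
\[
\tau(S)=\Theta(k^3N^2d)=\Theta(n^3/h)=\Theta(t).
\]
Every point lies in $O(k^3Nd)=O(n^3/(dh^2))$ closed empty triangles. This is $O(t^3/n^6)$ in the first case and $O(t/n)$ in the second.
\end{proof}

\section{Stacked Horton sets}\label{sec:stack}

The logarithm in Lemma~\ref{lem:few} is too costly when $t$ is very close to $n^2$, so we use a different construction there. The notation of this section is independent of the previous two. Let $n$ be large and let $d=t/n^2$ satisfy $1\le d\le(\log n)/1000$. We use $r$ rows at heights $y_j=K^j$, and $m=\lceil n/r\rceil$ columns, with one of two choices of parameters.
\begin{itemize}
\item \emph{Slow growth}, if $d\le\frac12\log\log n$. Let $r=\lceil\log^2n\rceil$, $\rho=re^{-d}$ and $K=e^{1/\rho}$. Then $K\le2$ and $K^r\le e^{\sqrt{\log n}}$.
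\item \emph{Fast growth}, otherwise. Let $r=\lceil e^{4d}\rceil$, so that $\log^2n\le r\le n^{1/100}$. Let $K=m^{1/(D+1/2)}$, where $D$ is the largest integer for which this is at least $r^8$. Then $r^8\le K\le r^9$ and $D\le\log n\le\sqrt r$.
\end{itemize}
Let $\theta_0,\dots,\theta_{m-1}$ be independent and uniform in $[0,1)$. Writing $\{\cdot\}$ for the fractional part, put
\[
G=\bigl\{(s+\{\theta_s+j\sqrt2\},\ y_j):0\le s<m,\ 1\le j\le r\bigr\}.
\]
\emph{Column $s$} is the strip $s\le x<s+1$. We identify a point of $G$ by its row and column, and write $(x_p,y_p)$ for the coordinates of a point $p$. Distances to lines are measured horizontally.

\begin{obs}\label{obs:rows}
Let $I\subset[0,m]$ be an interval.
\begin{enumerate}
\item[(a)] Two points in one column that are $g$ rows apart have $x$-distance at least $1/(4g)$. Any $g$ consecutive rows contain $O(g|I|+1)$ points with $x\in I$. They contain $\Omega(g|I|)$ such points if $g|I|$ exceeds a suitable constant.
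\item[(b)] A given row has $|I|$ points with $x\in I$ in expectation. It has none with probability at most $e^{-|I|/2}$, and it always has one if $|I|>2$.
\end{enumerate}
\end{obs}

For (a), use $|g\sqrt2-z|\ge1/(4g)$ for all $z\in\Z$. By this and Dirichlet's theorem, there is a reduced fraction $z/g'$ with $g/4<g'\le g$ and $|g'\sqrt2-z|<1/g$. Hence $g$ consecutive multiples of $\sqrt2$ cut $\R/\Z$ into arcs of length $\Theta(1/g)$. For (b), note that $I$ covers a column or meets one in length at least $|I|/2$.

Call two points of a row a \emph{Horton pair} if their columns are $s$ and $s+2^f$, where $f\ge0$ and $s\equiv0$ or $-1\pmod{2^f}$. Each row has $O(m)$ Horton pairs. We recall the following facts~\cite[Section~2]{FHPV}. A Horton set is built recursively by lifting every second point high above the others, and any distinct $x$-coordinates can be used. If all points between two given points lie on one side of the segment joining them, then the two form a Horton pair. Finally, every point of the plane stabs $O(m\log m)$ empty triangles of a Horton set of size $m$.

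\begin{defini}
Perturb each row of $G$ vertically into a sufficiently flat Horton set, and apply a much smaller perturbation to reach general position. The $n$ leftmost points form a \textbf{stacked Horton set} $S$.
\end{defini}

We do the counting in $G$. A \emph{candidate} is a triple $(a,b,c)$ of distinct points of $G$, in rows $i\le j\le l$ with $l-i\ge2$, such that its convex hull has no point of $G$ in its interior, and any two vertices in a common row form a Horton pair. The letters $i,j,l$ will always denote these rows.

The \emph{width} $w$ of the triple is the distance from $b$ to the line $ac$. Its cross-section at height $y$ has length $w\varphi(y)$, where the function $\varphi$ depends only on $i,j,l$. It equals $1$ at $y_j$, decreases linearly to $0$ at $y_i$ (if $i<j$) and at $y_l$ (if $j<l$), and vanishes outside $[y_i,y_l]$. Some row strictly between $i$ and $l$ has $\varphi\ge1/2$ if $j<l$, and $\varphi\ge1/(K+1)$ if $j=l$. By Observation~\ref{obs:rows}(b), every candidate satisfies
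\[
w\le W:=2K+2,\qquad\text{and}\qquad w\le4\ \text{ if }j<l .
\]

For $q\in[0,m]\times[y_1,y_r]$, let $X_q$ count the candidates with $c\ne q$ whose closed hull contains $q$. Let $Y$ count the non-collinear triples in the first $m-1$ columns whose closed hull contains no further point of $G$.

\begin{lemma}\label{lem:perturb}
We have $\tau(S)\ge Y$ and $\sigma(S)\le2\max_qX_q+O(n)$.
\end{lemma}
\begin{proof}
The first bound holds because $S$ contains the perturbed points of the first $m-1$ columns. For the second, note that an empty triangle of $S$ is also empty in the whole perturbed set. If exactly two of its vertices share a row, then they form a Horton pair, since the row is flat.

A point stabs $O(m\log m)=O(n)$ empty triangles that lie within two consecutive rows. Within one row this was recalled above. Otherwise there are $O(m)$ possible apexes, and for each apex and each $f$ only $O(1)$ triangles are stabbed.

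All other empty triangles come from candidates. There are finitely many families of candidates. So we need only consider a family whose members have a common point along a sequence of perturbations tending to zero. On a subsequence these points converge to a point $q$ in all the closed hulls. At most $X_q$ members have $c\ne q$. If some have $c=q$, pass to a subsequence on which the directions from the perturbed $c$ to the common interior points converge. The angle of a candidate at $c$ is less than $\pi$. Hence all members with $c=q$ contain a common point $q'\ne q$ of the limiting ray, and there are at most $X_{q'}$ of them.
\end{proof}

Let $M=(rW)^7$, and call column $s$ \emph{near} $q$ if $|s-x_q|<M$. We write $\Ex_q$ for the expectation when the variables of these columns are fixed to arbitrary values.

\begin{lemma}\label{lem:conc}
If $\Ex_qX_q=O(nd)$, uniformly in $q$ and in the fixed values, then $\max_qX_q=O(nd)$ with probability $1-o(1/n)$.
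\end{lemma}
\begin{proof}
For a candidate containing $q$, the line $ac$ passes within $W$ of both $q$ and $b$. Consequently:
\begin{quote}
($*$) Given $i,j,l$ and the column of whichever of $a,c$ is farther from $q$ in height, there are $O(W^2)$ possibilities for the other two columns, over all values of the $\theta_s$.
\end{quote}
Fix $q$ and a column $s$ with $\Delta=|s-x_q|\ge M$. A candidate that is gained or lost by changing $\theta_s$ meets column $s$ in some row $h$. Fix $i,j,l,h$. The slope $\beta=dx/dy$ of $ac$ satisfies $\beta(y_h-y_q)=s-x_q+O(W)$. This determines $\beta$ up to a factor $1+O(W/\Delta)$, and confines $x_a$ and $x_c$ to intervals of length $O(mW/\Delta)$. By ($*$), changing $\theta_s$ changes $X_q$ by at most $\lambda_s=O(r^4W^3m/\Delta)$. Over the columns not near $q$,
\[
\sum_s\lambda_s^2=O(r^8W^6m^2/M)=O(n^2/r).
\]

The function $q\mapsto X_q$ is constant on each vertex, edge and cell of the arrangement of lines spanned by $G$. Each bounded face contains an average of three vertices, not necessarily distinct. So it suffices to consider $O(n^{12})$ test points, each a function of at most twelve of the $\theta_s$.

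For one test point $q$, condition on these variables, and then on the columns near $q$. Since each $\lambda_s$ is $O(n)$, the conditional expectation of $X_q$ is still $O(nd)$. By McDiarmid's inequality~\cite{M89}, it is exceeded by more than $n$ with probability at most $\exp(-2n^2/\sum\lambda_s^2)=e^{-\Omega(r)}$. As $r\ge\log^2n$, the union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:slow}
For slow growth, $\Ex_qX_q=O(nd)$ and $\Ex Y=\Omega(n^2d)$.
\end{lemma}
\begin{proof}
Here $W\le6$ and $M=\log^{O(1)}n$. The sum $\Phi=\sum_h\varphi(y_h)\ge1$ depends only on $u=j-i$ and $v=l-j$. For $i\le h<j$ we have $K^{h-j}(h-i)/u\le\varphi(y_h)\le K^{h-j}$. For $j\le h\le l$, the value $\varphi(y_h)$ is concave in $h$. Thus $\Phi=\Theta(1+\min(u,\rho)+v)$. Summing first over $v$, and using $\log(r/\rho)=d\ge1$, we get
\begin{equation}\label{eq:sums}
\sum_{0\le u,v\le r}\frac1\Phi=O(rd),\qquad\sum_{i<j<l}\frac1\Phi=\Omega(r^2d).
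\end{equation}

Call a triple \emph{spread} if the columns of $a$ and $c$ differ by at least $\sqrt m$. Fix the rows and columns of $a$ and $c$ in a spread triple. All its possible positions with $w\le W$ lie within $O(1)$ of one line. This line meets distinct rows at $x$-distance $\Omega(\sqrt m/(\rho K^r))=n^{1/2-o(1)}$. So distinct rows involve disjoint sets of variables. Moreover, if the triple can contain $q$, then only the row $\kappa$ closest to $q$ can involve columns near $q$.

\emph{The bound on $X_q$.}
By ($*$), only $O(r^3\sqrt m)=O(n)$ candidates containing $q$ are not spread. Also, for given $i,j,l$ there are $O(m)$ possible triples. In particular, those with two vertices in row $\kappa$ contribute $O(mr)=O(n)$.

Consider any other spread triple. Given its vertices, with $w\le W$, apply Observation~\ref{obs:rows}(b) to the rows other than $i,j,l,\kappa$. The triple is a candidate with probability $O(e^{-w\Phi/2})$.

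If exactly one vertex is in row $\kappa$, then $w$ is the absolute value of a linear form in which some random $x$-coordinate has a coefficient of size at least $1/2$. Thus $\Pr[w\le\omega]=O(\omega)$, and the triple contributes $O(1/\Phi)$ to the expectation. Each pair $(u,v)$ gives at most three such row triples, so by~\eqref{eq:sums} the total is $O(mrd)$.

Suppose that no vertex is in row $\kappa$. If $w\le\omega$ and the hull contains $q$, then $ac$ passes within $\omega\varphi(y_q)$ of $q$, and $b$ is within $\omega$ of $ac$. This has probability $O(\omega^2\varphi(y_q))$. So the triple contributes $O(\varphi(y_q)/\Phi^2)$. For fixed $(u,v)$ and varying $j$, the values $\varphi(y_q)$ sample one unimodal function of $\log_Ky$ at unit steps. Their sum is therefore at most $\Phi+1$, and the total is again $O(mrd)=O(nd)$.

\emph{The bound on $Y$.}
Choose rows $i<j<l$, and points $a,c$ outside the last column whose columns differ by at least $\sqrt m$. Condition on $a$ and $c$. Let $b$ be the point of row $j$ in the column where $ac$ crosses that row. With probability at least $1/(2\Phi)$ we have $0<w\le1/(2\Phi)$. Given such a $b$, the expected number of further points in the closed triangle is at most $w\Phi\le1/2$. Hence $\Ex Y=\Omega(m^2\sum_{i<j<l}1/\Phi)=\Omega(n^2d)$.
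\end{proof}

\begin{lemma}\label{lem:fast}
For fast growth, $\Ex_qX_q=O(nd)$ and $\Ex Y=\Omega(n^2d)$.
\end{lemma}
\begin{proof}
Here $\log r$ and $\log W$ are $\Theta(d)$.

\emph{The bound on $X_q$.}
Define $\kappa$ by $y_\kappa\le y_q<y_{\kappa+1}$. The candidates counted by $X_q$ have $i\le\kappa\le l$.

\emph{Case 1: $j=l\le\kappa+2$.}
If $a=q$, there are $O(m)$ choices for the Horton pair $bc$. For any other $a$, the ray $aq$ meets row $l$ in at most one point. That point is covered by $O(\log W)$ Horton pairs of length at most $W$. The total is $O(nd)$.

For the other candidates, fix $c$ in a row $l>\kappa$ and condition also on its column. Let $\ell$ be the line $x=x_0+\beta y$ through $c$ and $q$. We may assume $|\beta|\le2m/y_l$. Indeed, if $j<l$ then $\ell$ meets the segment $ab$, and if $j=l\ge\kappa+3$ then $y_q\le y_{l-1}$. The lines $ac$ and $\ell$ meet at $c$. So if they are within $\gamma$ of each other at some positive height at most $y_{l-1}$, then $a$ is within $2\gamma$ of $\ell$.

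Call a row $h<l$ \emph{steep} if $|\beta|y_h\le1/r$. Call it \emph{free} if $|\beta|y_h\ge4M$ and $h\notin\{\kappa,\kappa+1\}$. Since $Mr=K^{O(1)}$, only $O(1)$ rows below $l$ are neither.

The steep rows are consecutive, they include all $h<l-D$, and $\ell$ meets them within $1/r$ of $x_0$. The crossings of $\ell$ with the free rows have $x$-distance at least $2M$ from $q$, from $c$, and from each other. So within $O(1)$ of $\ell$, the free rows depend on disjoint sets of variables, none of which has been fixed.

Put $B_l=D$ if $l-\kappa\le D$, and $B_l=1$ otherwise. Then $\sum_{l>\kappa}B_l\le2r$. By Observation~\ref{obs:rows}(a), for $\gamma\le10$ the number of possible points $a$ within $\gamma$ of $\ell$ is always
\begin{equation}\label{eq:a}
O(\gamma r+B_l).
\end{equation}

\emph{Case 2: $j=l\ge\kappa+3$.}
The cross-section at height $y_q$ has length at most $W/K^2$, so $a$ is within $1/r$ of $\ell$. There are $O(\log W)$ choices for $b$. This gives $O(dB_l)$ candidates.

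\emph{Case 3: $j<l$.}
Now $w\le4$, and $\ell$ meets every cross-section between the heights $y_j$ and $y_l$, dividing them all in the same ratio. For a power of two $g\le r$ and an integer $1\le A\le5g$, let $Z(g,A)$ count the points $b$ that occur in a candidate with $g\le l-j<2g$ and $A-1\le gw<A$. We claim that its conditional expectation is
\begin{equation}\label{eq:Z}
O(Ae^{-A/24}).
\end{equation}
Such a point $b$ lies within $A/g$ of $\ell$. Among the at most $g$ rows in question, those that are not free always contain $O(A)$ such points, by Observation~\ref{obs:rows}(a). The free ones contain at most $2A$ in expectation. This proves~\eqref{eq:Z} for bounded $A$.

Now let $A$, and hence $g$, be large. Every row $h$ with $l-g<h<l$ has $\varphi(y_h)\ge1/2$. So if $Z(g,A)>0$, there is a side of $\ell$ on which, in all these rows, the open interval of length $(A-1)/(4g)$ adjacent to $\ell$ lies in $[0,m]$ and avoids $G$. At least $g/3$ of these rows are steep, or at least $g/3$ are free. In the first case the event is impossible by Observation~\ref{obs:rows}(a). In the second case, its restriction to the free rows has probability at most $2e^{-(A-1)/24}$, and it is independent of the count in the free rows available for $b$. This proves~\eqref{eq:Z}.

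The point $a$ lies within $2A/g$ of $\ell$. If $2g<l-\kappa$, then $j\ge\kappa+2$ and $\varphi(y_q)\le1/K$, so $a$ even lies within $1/r$ of $\ell$. Multiply~\eqref{eq:a} by~\eqref{eq:Z} and sum over $A$ and $g$. The expected number of candidates in Case~3 is
\[
O\Bigl(\sum_{g\ge(l-\kappa)/2}\frac rg+\sum_gB_l\Bigr)=O\Bigl(\frac r{l-\kappa}+dB_l\Bigr).
\]
Summing Cases 2 and 3 over all $c$ gives $O(mr\log r+mrd)=O(nd)$.

\emph{The bound on $Y$.}
Choose a column other than the last, and condition on its variable. It contains $\Omega(r)$ points $b$ in rows $r/2\le j\le3r/4$ with $\{x_b\}\in[1/4,3/4]$. Let $g$ be an integer with $r^{2/3}\le g\le r^{3/4}$. By Observation~\ref{obs:rows}(a), there are $\Omega(r/g)$ points $a$ in rows $i<j$ with $|x_a-x_b|\le1/(10g)$. They lie in the column of $b$, so $|x_a-x_b|\ge1/(4r)$. Choose $c$ in row $l=j+g$, in a column that is not the last and is at least $m/4$ away from that of $b$. There are $\Omega(m)$ choices. Condition on the column of $c$ as well.

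Up to row $l-D-1$, the edges $ac$ and $bc$ stay within $mK^{-D-1}\le r^{-4}$ of $x_a$ and $x_b$, respectively. As $g>D$, this gives $0<w\le1/(9g)$. We check the rows $i<h<l$ for further points of $G$.
\begin{itemize}
\item If $h<j-g$, the cross-section lies within $r^{-4}$ of $x_a$. By Observation~\ref{obs:rows}(a) it contains no point.
\item If $j-g\le h<l-D$, it lies within $1/(9g)$ of $x_b$. Since $|h-j|\le g$, it contains no point other than $b$.
\item If $h\ge l-D$, it has $x$-distance $\Omega(mK^{-D})=\Omega(\sqrt K)$ from $b$ and from $c$. So it meets only unconditioned columns, and contains a point with probability at most $w$.
\end{itemize}
Since $Dw\le1/2$, the triple is counted by $Y$ with probability at least $1/2$. Therefore
\[
\Ex Y=\Omega\Bigl(m^2r\sum_{r^{2/3}\le g\le r^{3/4}}\frac rg\Bigr)=\Omega(n^2d).\qedhere
\]
\end{proof}

It remains to put the two constructions together.

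\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $n$ any set in general position will do, so let $n$ be large. If $d=t/n^2\ge(\log n)/1000$, apply Theorem~\ref{thm:lattice}.

Otherwise take a stacked Horton set $S$. By Lemmas~\ref{lem:slow} and~\ref{lem:fast}, $\Ex Y=\Omega(n^2d)$. Since always $Y=O(n^3)$, the event $Y\ge\Ex Y/2$ has probability $\Omega(1/n)$. By the same lemmas and Lemma~\ref{lem:conc}, some outcome in this event also has $\max_qX_q=O(nd)$. For this outcome, Lemma~\ref{lem:perturb} gives $\tau(S)=\Omega(t)$ and $\sigma(S)=O(t/n)$. Finally, $\tau(S)\le2n\,\sigma(S)=O(t)$.
\end{proof}

\end{document}
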